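# A short proof of the a priori estimate for the paralinearised weakly dispersive Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Said showed that, for $1<\alpha<2$ and small data, the Sobolev norms of solutions of $\partial_tu+T_u\partial_xu+\partial_x|D|^{\alpha-1}u=0$ are controlled by $\||D|^{2-\alpha}(u^2)\|_{L^1_tL^\infty_x}$. His proof uses an implicitly constructed paradifferential gauge transform. We give a self-contained proof by integration by parts in time. It applies to data of any size and to every cutoff parameter, on the line and on the circle.

## 1. Introduction

Let $1<\alpha<2$ and $\mathbb D=\mathbb R$ or $\mathbb T$. Put
$$\beta=\alpha-1,\qquad \gamma=2-\alpha=1-\beta .$$
We consider real solutions of
$$\partial_tu+T_u\partial_xu+\partial_x|D|^{\alpha-1}u=0,\qquad u(0)=u_0, \tag{1}$$
where
$$T_af(x)=\iint e^{ix(\eta+\xi)}\psi(\eta,\xi)\hat a(\eta)\hat f(\xi)\,d\eta\,d\xi .$$
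The measure $d\xi$ is normalised so that Fourier inversion has no constant. On the circle, frequency integrals are sums. The cutoff $\psi$ is smooth and real, with $\psi(-\eta,-\xi)=\psi(\eta,\xi)$. For some $B>1$ and $b>0$ it satisfies
$$\psi=0\ \text{ for }|\xi|<B|\eta|+b,\qquad |\partial^\nu\psi|\le C_\nu|\xi|^{-|\nu|}\ \text{ for all }\nu. \tag{2}$$
One usually also requires $\psi=1$ when $|\xi|$ is large compared with $1+|\eta|$. Our estimates do not need this.

### Previous results

The classical energy method controls $\|u(t)\|_{H^s}$ by $\int_0^t\|\partial_xu\|_\infty$. The main result of Said [1, Theorem 1.2] improves on this. It states that for $s>3/2$, equation (1) has a unique local solution in $H^s$, and that for a suitable $B$ and for $u_0$ small in $H^{(3/2-\alpha)^+}$,
$$\|u(t)\|_{H^s}\le C_0\exp\Big(C\int_0^t\big\||D|^{2-\alpha}(u^2)\big\|_\infty\,dt'\Big)\|u_0\|_{H^s}. \tag{3}$$
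The estimate is printed there with $C_0=1$, although its proof passes through an equivalence of norms. Part (iii) below determines exactly which $C_0$ are possible.

The proof in [1] combines a normal form, a multilinear multiplier theorem and a gauge transform $e^{iT_p}$. The symbol $p$ is constructed implicitly, and the conjugation uses the Baker–Campbell–Hausdorff calculus of [2]. I know of no other proof of (3). The low regularity theory for the full nonlinearity $u\partial_xu$, due to Molinet, Pilod and Vento [3, 4], gives estimates of a different form. The paper [1] also has a separate conjugation theorem for $2<\alpha<3$, which is not treated here.

### The result

Write $[g]_\gamma=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\gamma$, and set
$$A(t)^2=[u(t)^2]_\gamma,\qquad X(t)=\int_0^tA(t')^2\,dt'.$$

**Theorem.** *Let $s>3/2$ and let $\psi$ be any cutoff as above. There are $c,C>0$, depending only on $\alpha,s,\psi$, with the following properties.*

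*(i) For every real $u_0\in H^s(\mathbb D)$ and every $T\le c/\|u_0\|_{H^s}$, equation (1) has a unique solution in $C([0,T];H^s)$.*

*(ii) Every solution $u\in C([0,T];H^s)$, on an interval of any length, satisfies*
$$\|u(t)\|_{H^s}\le \exp\Big(C\big(\sqrt{X(t)}+X(t)\big)\Big)\|u_0\|_{H^s}. \tag{4}$$

*(iii) For every $C_0>1$, estimate (3) holds with an exponent constant independent of $u$. It holds with $C_0=1$ if that constant may depend on $u_0$. If $\psi=1$ for $|\eta|\le2$ and large $|\xi|$, it fails with $C_0=1$ and a uniform constant, even for arbitrarily small smooth data.*

This contains [1, Theorem 1.2]. There $u_0$ ranges over an $H^s$ ball of centre $v_0$ and radius $r$. The existence time is $C_s/(r+\|\partial_xu_0\|_\infty)$, with $C_s$ chosen after $v_0$ and $r$. By (i), one may take $C_s=cr/(r+\|v_0\|_{H^s})$.

Besides the proof, what is new is the removal of the smallness assumption and of the restriction on $B$, and the form (4) of the bound.

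As in [1], standard wave breaking is excluded. Indeed $A^2\lesssim\|u\|_\infty^\alpha\|\partial_xu\|_\infty^{2-\alpha}$, so a bounded solution with $\|\partial_xu\|_\infty\lesssim(T^*-t)^{-1}$ continues past $T^*$.

### The method

We differentiate the energy at one frequency and integrate by parts in time. This creates a new factor $u$. If its frequency is not much larger than the low frequencies already present, the term is bounded pointwise by $A^2$. Otherwise the term is again nonresonant, and we repeat. After about $1/\beta$ repetitions a direct bound suffices. The only harmonic analysis used is Fourier inversion for smooth bump functions.

Integration by parts in time is the normal form method of Shatah [5]. It was used at the level of energies in [6, 7, 8] and iterated in [9]. Sharing the derivatives equally between two factors, as in Lemma 1(b), is the idea of the balanced estimates of Ai, Ifrim and Tataru [10]. Lemma 3 is a variant of the resonance bound in [11].

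## 2. Pointwise bounds

In Sections 2–4, $u\in C([0,T];H^s)$ solves (1). To allow rescaling, the circle may have any length. Constants in these sections depend neither on that length nor on $b$. Put
$$\omega(\xi)=\xi|\xi|^\beta,\qquad p(\eta,\xi)=\xi\,\psi(\eta,\xi),\qquad F=-T_u\partial_xu,$$
so that $\partial_t\hat u=-i\omega\hat u+\hat F$.

The letters $M,N,M_1,M_2,\dots$ denote elements of $2^{\mathbb Z}$. Fix a smooth even $\varphi\ge0$, supported in $\frac12\le|\xi|\le2$, with $\sum_M\varphi(\xi/M)=1$ for $\xi\neq0$. Fix a real even $\tilde\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ on $\frac12\le|\xi|\le2$. Write $f_M=\tilde\varphi(D/M)f$.

Call $m$ a *bump at scales* $(M_1,\dots,M_d)$ if $\theta\mapsto m(M_1\theta_1,\dots,M_d\theta_d)$ is smooth, is supported in $|\theta|\lesssim1$, and is $O(1)$ together with each of its derivatives. By Fourier inversion on $\mathbb R^d$,
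$$m(\zeta)=\int K(y)e^{iy\cdot\zeta}dy,\qquad \int|K(y)|\Big(1+\sum_jM_j|y_j|\Big)dy\lesssim1. \tag{5}$$
So the multilinear operator with symbol $m$ is an integral of products of translates, both on the line and on a circle.

**Lemma 1.** *At each time,*

*(a)* $|u(y)\,u_M(x)|\lesssim A^2M^{-\gamma}(1+M|x-y|)$;

*(b)* $\|u_M\|_\infty\lesssim AM^{-\gamma/2}$;

*(c)* $\|F_M\|_\infty\lesssim A^2M^{\beta}$.

*Proof.* Let $I$ be an interval. If $u$ has no zero in $I$, then $u(x)u(y)$ lies between $u(x)^2$ and $u(y)^2$ for $x,y\in I$. If $u$ has a zero in $I$, then $u^2\le A^2|I|^\gamma$ on $I$. In both cases
$$|u(x)u(y)-u(x')u(y')|\le2A^2|I|^\gamma\qquad(x,y,x',y'\in I). \tag{6}$$

The kernel $K$ of the bump $\tilde\varphi(\cdot/M)$ has integral zero. Hence
$$u(y)u_M(x)=\int K(z)\,[u(y)u(x+z)-u(y)u(x)]\,dz,$$
and (a) follows from (5) and (6). Applying (a) in $u_M(x)^2=\int K(z)u(x+z)u_M(x)\,dz$ gives (b).

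The bilinear symbol of $F_M$ is $-i\tilde\varphi((\eta+\xi)/M)\,p(\eta,\xi)$. By (2), it is $M$ times a bump at scales $(M,M)$. It vanishes at the origin, so the kernel $K$ of this bump also has integral zero. Thus
$$F_M(x)=M\int K(y)\,[u(x+y_1)u(x+y_2)-u(x)^2]\,dy=O(A^2M^{1-\gamma}).\qquad\square$$

The next lemma replaces the smallness assumption on the data.

**Lemma 2.** *Let $J$ be a time interval with $\int_JA^2\le\varepsilon^2\le1$, and put $M_*=|J|^{-1/\alpha}$. Then*
$$\sum_{M<M_*}M\int_J\|u_M\|_\infty\lesssim\varepsilon, \tag{7}$$
$$\sup_J\|u_M\|_\infty\lesssim\varepsilon M^\beta\qquad(M\ge M_*). \tag{8}$$

*Proof.* By Lemma 1(b) and Cauchy–Schwarz, the sum in (7) is $\lesssim M_*^{\alpha/2}|J|^{1/2}\varepsilon=\varepsilon$.

If $M\ge M_*$, each $t\in J$ lies in an interval $I\subset J$ of length $M^{-\alpha}$. The equation and (5) give $\|\partial_tu_M\|_\infty\lesssim M^\alpha\|u_M\|_\infty+\|F_M\|_\infty$. Therefore
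$$\|u_M(t)\|_\infty\le\int_I\big(M^\alpha\|u_M\|_\infty+\|\partial_tu_M\|_\infty\big)
\lesssim\int_I\big(M^{\alpha-\gamma/2}A+M^\beta A^2\big)\lesssim\varepsilon M^\beta,$$
because $(\alpha-\gamma)/2=\beta$. $\square$

## 3. The energy at frequency one

### The basic identity

For $k\ge0$ and a compactly supported symbol $m(\eta,\xi)$, where $\eta=(\eta_1,\dots,\eta_k)$, put
$$\Lambda(m)=\int m(\eta,\xi)\,\hat u(\eta_1)\cdots\hat u(\eta_k)\,\hat u(\xi)\,\overline{\hat u(\xi')}\,d\eta\,d\xi .$$
Here and below, $\xi'$ is the sum of all the arguments of the symbol under discussion. Let $\Lambda_j(m)$ be the same integral with $\hat F(\eta_j)$ in place of $\hat u(\eta_j)$. The product rule gives
$$\frac d{dt}\Lambda(m)=i\Lambda(\Omega m)+\sum_{j=1}^k\Lambda_j(m)+i\Lambda(m^\sharp), \tag{9}$$
where $\Omega=\omega(\xi')-\omega(\xi)-\sum_j\omega(\eta_j)$. The symbol $m^\sharp$ has one more variable $\zeta=\eta_{k+1}$:
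$$m^\sharp(\eta,\zeta,\xi)=m(\eta,\xi)\,p(-\zeta,\xi')-m(\eta,\xi+\zeta)\,p(\zeta,\xi),
\qquad \xi'=\xi+\zeta+\sum_{j\le k}\eta_j. \tag{10}$$
The first term comes from inserting $\hat F$ in the conjugated factor and using $\overline{\hat u(\zeta)}=\hat u(-\zeta)$. The second comes from inserting it in the factor $\hat u(\xi)$. These computations are justified because $u\in C_tH^s\cap C^1_tH^{s-\alpha}$ and the symbols have compact support.

### The symbols that occur

Fix $R\in2^{\mathbb N}$ so large that $\sigma=8/R$ satisfies $1+\sigma<(1-\sigma)B^\beta$. Put
$$k_*=2+\lceil1/\beta\rceil,\qquad \rho=\frac B{B-1},\qquad \mathcal A_k=\{\tfrac12\rho^{-k}\le|\xi|\le2\rho^k\}.$$
For $1\le k\le k_*$, say that $m$ has *type* $(M_1,\dots,M_k)$ if:

- $M_{j+1}\ge RM_j$ for $j<k$;
- $m$ is a bump at scales $(M_1,\dots,M_k,1)$;
- on its support, $M_j/2\le|\eta_j|\le2M_j$ for all $j$, both $\xi$ and $\xi'$ lie in $\mathcal A_k$, and $B|\eta_k|\le\max(|\xi|,|\xi'|)$.

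In particular, all $M_j\lesssim1$ unless $m=0$.

Let $v=\mathbf 1_{\mathcal A_{k_*}}(D)u$. For $m$ of this type, (5) gives
$$\Lambda(m)=\int K(y,z)\int_{\mathbb D}\prod_{j=1}^ku_{M_j}(x+y_j)\;v(x+z)\,v(x)\,dx\,dy\,dz, \tag{11}$$
and hence
$$|\Lambda(m)|\lesssim\|v\|_2^2\prod_{j=1}^k\|u_{M_j}\|_\infty. \tag{12}$$

**Lemma 3.** *If $n$ has type $(M_1,\dots,M_k)$, then so does $M_kn/\Omega$.*

*Proof.* Work on the support of $n$. Put $h=\xi'-\xi$ and $\mu=\max(|\xi|,|\xi'|)$. Since $\sum_{j<k}|\eta_j|\le\sigma|\eta_k|$,
$$(1-\sigma)|\eta_k|\le|h|\le(1+\sigma)|\eta_k|<\mu .$$
So $\xi$ and $\xi'$ have the same sign, and
$$|\omega(\xi')-\omega(\xi)|=\mu^\alpha-(\mu-|h|)^\alpha\ge\mu^\beta|h|\ge(1-\sigma)\mu^\beta|\eta_k|.$$
On the other hand, $\sum_j|\omega(\eta_j)|\le(1+\sigma)(\mu/B)^\beta|\eta_k|$. By the choice of $R$, it follows that $|\Omega|\gtrsim M_k$.

In the variables $\theta_j=\eta_j/M_j$ and $\xi$, the function
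$$\frac\Omega{M_k}=\frac h{M_k}\int_0^1\omega'(\xi+\tau h)\,d\tau-\sum_j\frac{M_j^\alpha}{M_k}\,\omega(\theta_j)$$
has bounded derivatives of every order, since $|\xi+\tau h|\sim|\theta_j|\sim1$. So does its reciprocal. $\square$

**Lemma 4.** *If $m$ has type $(M_1,\dots,M_k)$ with $1\le k<k_*$, then*
$$m^\sharp=M_k\,q+\sum_{RM_k\le M\lesssim1}M\,n_M .$$
*Here $n_M$ has type $(M_1,\dots,M_k,M)$. The symbol $q$ is a bump at scales $(M_1,\dots,M_k,M_k,1)$, supported where $M_j/2\le|\eta_j|\le2M_j$ for $j\le k$ and $\xi,\xi'\in\mathcal A_{k+1}$.*

*If $k=0$ and $m(\xi)$ is a bump at scale $1$ supported in $\mathcal A_0$, then $m^\sharp=\sum_{M\lesssim1}Mn_M$ with $n_M$ of type $(M)$.*

*Proof.* On the support of the first term of (10), we have $\xi,\xi'-\zeta\in\mathcal A_k$ and $B|\zeta|\le|\xi'|$. On the support of the second, $\xi+\zeta,\xi'\in\mathcal A_k$ and $B|\zeta|\le|\xi|$. This gives the support conditions.

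Now write
$$m^\sharp=m(\eta,\xi)\big[p(-\zeta,\xi')-p(\zeta,\xi)\big]-\zeta\,p(\zeta,\xi)\int_0^1\partial_\xi m(\eta,\xi+\tau\zeta)\,d\tau .$$
Suppose that $|\zeta|$ and all the $M_j$ are $\lesssim M\lesssim1$. The two arguments of $p$ in the bracket then differ by $O(M)$. All derivatives of $p$ are bounded and Lipschitz where its second argument has size $\sim1$. Hence $m^\sharp$ is $O(M)$, together with all its derivatives in the variables $\eta_j/M_j$, $\zeta/M$ and $\xi$.

It remains to set
$$Mn_M=\varphi(\zeta/M)\,m^\sharp,\qquad M_kq=\Big(1-\sum_{M\ge RM_k}\varphi(\zeta/M)\Big)m^\sharp .$$
For $k=0$, use all $M$ and note that $m^\sharp(0,\xi)=0$. $\square$

### The main estimate

**Proposition 5.** *Let $J=[t_0,t_1]$ satisfy $\int_JA^2\le\varepsilon^2\le1$, and put $E=\sup_J\|v\|_2^2$. If $m_0(\xi)$ is a bump at scale $1$ supported in $\mathcal A_0$, then*
$$\Big|\int m_0\,|\hat u(t_1)|^2d\xi-\int m_0\,|\hat u(t_0)|^2d\xi\Big|\lesssim\varepsilon E .$$

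*Proof.* We claim that if $n$ has type $(M_1,\dots,M_k)$ and $M_1\ge M_*$, then
$$M_k\Big|\int_J\Lambda(n)\,dt\Big|\lesssim\varepsilon E\,\Pi^{\beta/2},\qquad\text{where }\Pi=M_1\cdots M_k. \tag{13}$$

The claim implies the proposition. Indeed $\Omega=0$ when $k=0$, so (9) and Lemma 4 give
$$\frac d{dt}\Lambda(m_0)=i\sum_{M\lesssim1}M\Lambda(n_M).$$
Integrate over $J$. Use (12) and (7) for $M<M_*$, and use (13) for $M\ge M_*$.

We prove (13) by downward induction on $k$.

*The case $k=k_*$.* In (12), apply Lemma 1(b) to the last two factors and (8) to the others. This gives
$$M_k\int_J|\Lambda(n)|\lesssim\varepsilon^2E\,M_k^{\alpha/2}M_{k-1}^{-\gamma/2}\prod_{j\le k-2}M_j^\beta .$$
Since $(k-2)\beta\ge1$, we have $\prod_{j\le k-2}M_j^{\beta/2}\lesssim M_{k-1}^{1/2}$. As $1-\gamma=\beta$ and $\alpha>\beta$, (13) follows.

*The case $k<k_*$.* By Lemma 3, $m=M_kn/\Omega$ has the same type as $n$. By (9) and Lemma 4,
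$$iM_k\int_J\Lambda(n)=\big[\Lambda(m)\big]_{t_0}^{t_1}-\sum_j\int_J\Lambda_j(m)-iM_k\int_J\Lambda(q)-i\sum_{RM_k\le M\lesssim1}M\int_J\Lambda(n_M).$$
We bound the four terms in order.

1. By (12) and (8), $|\Lambda(m)|\lesssim\varepsilon E\,\Pi^\beta$ on $J$.

2. The form $\Lambda_j(m)$ is given by (11) with $F_{M_j}$ in place of $u_{M_j}$. By Lemma 1(c) and (8), $|\Lambda_j(m)|\lesssim A^2E\,\Pi^\beta$.

3. The form $\Lambda(q)$ is given by (11) with an extra factor $u(x+y_{k+1})$. By Lemma 1(a),
$$|u_{M_k}(x+y_k)\,u(x+y_{k+1})|\lesssim A^2M_k^{-\gamma}\big(1+M_k|y_k|+M_k|y_{k+1}|\big).$$
The kernel of $q$ absorbs the last factor, by (5). Using (8) for $j<k$, we get $M_k|\Lambda(q)|\lesssim A^2E\,\Pi^\beta$.

4. By the induction hypothesis, the last sum is $\lesssim\varepsilon E\,\Pi^{\beta/2}\sum_{M\lesssim1}M^{\beta/2}\lesssim\varepsilon E\,\Pi^{\beta/2}$.

Since $\int_JA^2\le\varepsilon$ and $\Pi\lesssim1$, this proves (13). $\square$

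## 4. Proof of (ii)

For $0\le\kappa\le1$, let
$$w_\kappa(\xi)=\langle\xi\rangle^{2s}\langle\kappa\xi\rangle^{-2s},\qquad\langle\xi\rangle=(1+\xi^2)^{1/2}.$$
Fix $\kappa>0$ and put $e_N(t)=\int w_\kappa(\xi)\varphi(\xi/N)|\hat u(t,\xi)|^2d\xi$. Let $J=[t_0,t_1]$ satisfy $\int_JA^2\le\varepsilon^2\le1$.

The function $N^{-\beta}u(N^{-\alpha}t,x/N)$ solves (1) with the cutoff $\psi(N\eta,N\xi)$, which satisfies (2) with the same $B$ and $C_\nu$. This scaling preserves $\int A^2dt$, because $2\beta+\gamma=\alpha$. Also, $m_0(\xi)=\varphi(\xi)w_\kappa(N\xi)/w_\kappa(N)$ is a bump, uniformly in $N$ and $\kappa$. Proposition 5, applied to the rescaled solution, therefore gives
$$|e_N(t)-e_N(t_0)|\lesssim\varepsilon\sum_{N'\sim N}\sup_Je_{N'}\qquad(t\in J).$$

The sum $S=\sum_N\sup_Je_N$ is finite. For large $N$, we have $e_N\lesssim_\kappa N^{-2s}\|u\|_{H^s}^2$. For small $N$, $e_N$ is constant in time, because $\hat F$ vanishes on $|\xi|<b$.

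Summing over $N$ gives $S\le\sum_Ne_N(t_0)+C\varepsilon S$, with $C\geq1$ independent of $\kappa$. If $\varepsilon\le\varepsilon_0:=1/(2C)$, then $S\le e^{2C\varepsilon}\sum_Ne_N(t_0)$. On the circle, add the zero mode, which is conserved. Letting $\kappa\to0$, we obtain
$$\|u(t_1)\|_{H^s}\le e^{C\varepsilon}\|u(t_0)\|_{H^s}.$$

Finally, let $X=X(t)$. Cut $[0,t]$ into $n=1+\lfloor X/\varepsilon_0^2\rfloor$ intervals, on each of which $\int A^2=X/n$. The exponents add up to $C\sqrt{nX}\le C(\sqrt X+X/\varepsilon_0)$. This proves (4). $\square$

## 5. Proof of (i)

This is the classical energy argument. Young's inequality in frequency gives
$$\|T_a\partial_xf\|_2\lesssim\|a\|_2\|f\|_{H^s},\qquad\|T_a\partial_xf\|_{H^{s-1}}\lesssim\|a\|_{H^s}\|f\|_{H^s}. \tag{14}$$
Let $a,f\in H^s$ be real, with $\hat f$ compactly supported if $\kappa=0$. As in (9),
$$-2\langle w_\kappa(D)T_a\partial_xf,f\rangle=i\iint w_\kappa^\sharp(\zeta,\xi)\,\hat a(\zeta)\hat f(\xi)\overline{\hat f(\xi+\zeta)}\,d\zeta\,d\xi. \tag{15}$$
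On the support of $w_\kappa^\sharp$, the numbers $\xi$ and $\xi+\zeta$ are comparable and have the same sign. Moreover $p$ is Lipschitz, $|p|\lesssim|\xi|$, and $|\xi w_\kappa'|\lesssim w_\kappa$. Hence $|w_\kappa^\sharp|\lesssim|\zeta|\sqrt{w_\kappa(\xi)w_\kappa(\xi+\zeta)}$. Since $\|\zeta\hat a\|_{L^1}\lesssim\|a\|_{H^s}$, we get, uniformly in $\kappa$,
$$|\langle w_\kappa(D)T_a\partial_xf,f\rangle|\lesssim\|a\|_{H^s}\langle w_\kappa(D)f,f\rangle. \tag{16}$$

Let $P_n=\mathbf 1_{[-n,n]}(D)$. In $P_nL^2$, solve the ordinary differential equation
$$\partial_tu^n+P_nT_{u^n}\partial_xu^n+i\omega(D)u^n=0,\qquad u^n(0)=P_nu_0 .$$
By (16) with $\kappa=0$, $\frac d{dt}\|u^n\|_{H^s}^2\lesssim\|u^n\|_{H^s}^3$. So $\|u^n\|_{H^s}\le2\|u_0\|_{H^s}$ for $t\le c/\|u_0\|_{H^s}$. By (14), $u^n$ solves (1) up to an error that is $O(n^{1-s})$ in $L^2$.

To compare two exact or approximate solutions $f$ and $g$, write
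$$T_f\partial_xf-T_g\partial_xg=T_f\partial_x(f-g)+T_{f-g}\partial_xg .$$
Apply (16) with $\kappa=1$ to the first term and (14) to the second. Gronwall's lemma for $\|f-g\|_2^2$ then gives uniqueness, and shows that $(u^n)$ is Cauchy in $C_tL^2$. By interpolation, it converges in $C_tH^{s'}$ for every $s'<s$. The limit $u$ solves (1) and is bounded and weakly continuous in $H^s$.

By (16), $\langle w_\kappa(D)u,u\rangle$ is Lipschitz in time, uniformly in $\kappa>0$. Hence $\|u(t)\|_{H^s}^2$ is Lipschitz. Together with weak continuity, this gives $u\in C_tH^s$. $\square$

## 6. Proof of (iii)

**Any $C_0>1$.** By (5), $\varphi(D/M)g$ is bounded by a constant times $M^{-\gamma}\||D|^\gamma g\|_\infty$, and its derivative by $M$ times as much. Since $\sum_MM^{-\gamma}\min(1,M|x-y|)\lesssim|x-y|^\gamma$, it follows that
$$A^2\lesssim\big\||D|^{2-\alpha}(u^2)\big\|_\infty .$$
Now use $\sqrt X\le\delta+X/\delta$ in (4), with $\delta$ small.

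**$C_0=1$, with $C$ depending on $u_0$.** Constant data give constant solutions. Otherwise $A(0)>0$, so $X(t)\ge c_1t$ on some interval $[0,t_0]$, with $c_1>0$. On that interval, the bound follows from the Lipschitz continuity of $\|u(t)\|_{H^s}^2$. For $t\ge t_0$, use $\sqrt{X(t)}\le X(t)/\sqrt{X(t_0)}$ in (4).

**$C_0=1$, with $C$ uniform.** Let $Q(f)=-2\langle T_f\partial_xf,f\rangle_{H^s}$, and take $u_0=\lambda f$ with $f\in H^\infty$ real. The derivative of $\|u\|_{H^s}^2$ at $t=0$ is $\lambda^3Q(f)$. Estimate (3) with $C_0=1$ would bound it above by $O(\lambda^4)$. Letting $\lambda\to0$ from both sides would force $Q(f)=0$. It remains to show that $Q\not\equiv0$.

Take a real nonconstant $\phi\in L^2$ with spectrum in $[-1,1]$. Put $g=(\phi^2)'$ and $h=\phi\cos nx$, where $n$ is a large integer. By (2), $T_h\partial_xg=T_h\partial_xh=0$. So the coefficient of $\tau^2$ in $Q(g+\tau h)$ is $-2\langle T_g\partial_xh,h\rangle_{H^s}$.

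On the frequencies that occur in (15),
$$w_0^\sharp=w_0(\xi)(\xi+\zeta)-w_0(\xi+\zeta)\xi=(1-2s)n^{2s}\zeta+O(n^{2s-1}).$$
The coefficient therefore equals
$$(1-2s)n^{2s}\int g'h^2+O(n^{2s-1})=(s-\tfrac12)\,n^{2s}\|g\|_2^2+O(n^{2s-1}),$$
which is nonzero for large $n$. $\square$
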